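# Exact ranges of applicability of the three model-building strategies using quasi-Hermitian time-dependent observables

Claude

*Autonomous unpublished manuscript*

## Abstract

In the non-Hermitian interaction picture (NIP), the energy operator $H(t)$ is the sum of a Schrödinger generator $G(t)$ and a Coriolis force $\Sigma(t)$. Znojil proposed three recipes for building unitary models, each starting from one of these operators. We determine when they work.

The recipe starting from $H(t)$ can fail even for a smooth two-level Hamiltonian with a continuous metric. We give a necessary and sufficient condition for its success, with a prescribed bound on the Coriolis force. Degeneracies, level crossings and continuous spectra are allowed. For $N$ levels the condition reduces to a bound on products of the exponentials $e^{-i\tau H(t)}$, and the metric is given by a formula containing no eigenvectors. If the clock may be changed, a continuous $N$-level Hamiltonian admits a model exactly when its chronological products are bounded. This equivalence fails in infinite dimensions.

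For the other two recipes we decide which energy operators can be prescribed in addition. For analytic $N$-level data, $N$ time derivatives at one generic instant suffice, while $N-1$ do not.

## Keywords

unitary quantum systems; non-Hermitian interaction picture; existence of time-dependent metrics; quantum Coriolis force; Kato stability

## 1 Introduction

In stationary quasi-Hermitian quantum mechanics [2], a non-Hermitian Hamiltonian is made self-adjoint by a change of the inner product. The range of this construction is known exactly. By the theorem of Sz.-Nagy [3], a bounded and boundedly invertible metric exists if and only if $\sup_\tau\|e^{-i\tau H}\|<\infty$.

The non-stationary theory has a different history. Mostafazadeh [4] showed that an observable generator of unitary evolution requires a constant metric. Znojil [5] removed this restriction by separating the energy $H$ from the generator $G$:

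$$
H=G+\Sigma,\qquad \Sigma=i\,\Omega^{-1}\dot\Omega,\qquad \Theta=\Omega^\dagger\Omega,\qquad H^\dagger\Theta=\Theta H. \tag{1}
$$

In [1] he organized the construction of such models into three strategies, with $H$, $\Sigma$ or $G$ as the input.

The first strategy, which [1] regards as the most natural, lists the metrics at each instant by a spectral sum. It leaves open whether they can be joined into a curve regular enough to define $\Sigma$. The other two strategies return the energy as an output. They leave open whether it can be the energy that one wants to model.

The related literature does not settle these questions. References [6, 7] start from a given regular metric. References [8, 9] obtain the metric from $G$. Among the 2026 studies, [10] also starts from the generator and assumes non-crossing levels, while [11] works with a given smooth metric. Compatibility of observables at a fixed time is studied in [12]. In the parallel theory of hyperbolic systems, regularity of the symmetrizer is a hypothesis, known to be sharp for well-posedness [13].

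We use several classical ideas. Kato [14] showed that a suitably varying family of norms bounds chronological products of exponentials. Conversely, bounded products define invariant Banach norms [15]. Quantum mechanics needs inner products, and we obtain them in two ways. One is Hahn–Banach separation, in the spirit of Paulsen's similarity theorem [16]. The other is the ellipsoid of inertia, familiar from the theory of bounded matrix groups [17] and from Finsler geometry [18].

Section 2 fixes the framework. Section 3 contains the main result, the range of the first strategy. Sections 4 and 5 treat the other two strategies, and section 6 is a summary. Two-level illustrations are given in Appendix A.

## 2 The NIP framework

### 2.1 Models and their Coriolis force

Let $\mathcal F$ be a separable Hilbert space, and let $t$ range over an interval. A *metric* is a bounded positive operator with a bounded inverse. The operator $H(t)$ may be unbounded. We assume only that, for each $t$, it generates a strongly continuous group

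$$V_t(\tau)=e^{-i\tau H(t)},\qquad \tau\in\mathbb R .$$

This is necessary for a metric to exist, and it is automatic for bounded $H(t)$. We call $\Theta$ a *metric for* $H(t)$ if $H(t)$ is self-adjoint in the product $\langle\cdot|\Theta|\cdot\rangle$. By Stone's theorem this means

$$
V_t(\tau)^\dagger\,\Theta\,V_t(\tau)=\Theta\qquad\text{for all }\tau. \tag{2}
$$

A *model* for $H$ consists of two objects. The first is a strongly measurable $\Sigma(t)$ with locally integrable norm. The second is an invertible solution of $i\dot\Omega=\Omega\Sigma$ such that $\Theta(t)=\Omega^\dagger(t)\Omega(t)$ is a metric for $H(t)$ at every $t$. Differential equations are understood in strong integral form. In every model,

$$
i\dot\Theta=\Theta\Sigma-\Sigma^\dagger\Theta. \tag{3}
$$

With $G=H-\Sigma$, the map $\Omega$ turns $i\dot\psi=G\psi$ into the Schrödinger equation with the self-adjoint Hamiltonian $\Omega H\Omega^{-1}$. The physical strength of the Coriolis force is

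$$\|\Sigma\|_\Theta=\|\Omega\Sigma\Omega^{-1}\|.$$

### 2.2 The variation of the physical metric

We use two kinds of *cost* $d(s,t)$ of passing from one instant to another:

$$
d_\mu(s,t)=\Big|\int_s^t\mu(u)\,du\Big|,\qquad
d_\uparrow(s,t)=\begin{cases}0,&s\le t,\\ \infty,&s>t.\end{cases}
$$

Here $\mu\ge0$ is locally integrable. A family $\Theta(t)$ of metrics for $H(t)$ is *$d$-regular* if

$$
e^{-2d(s,t)}\,\Theta(t)\le\Theta(s)\qquad\text{for all }s,t. \tag{4}
$$

Thus $d_\uparrow$-regular means non-increasing. Let $R(d)$ be the infimum of the constants $C$ for which a $d$-regular family with $I\le\Theta(t)\le C^2I$ exists. If there is none, we put $R(d)=\infty$.

**Lemma 1.** *A family of metrics for $H(t)$ belongs to a model with $\|\Sigma\|_\Theta\le\mu$ almost everywhere if and only if it is $d_\mu$-regular.*

*Proof.* In such a model $\big|\frac{d}{dt}\|\Omega\psi\|^2\big|\le2\mu\|\Omega\psi\|^2$ for every fixed $\psi$. Integration gives (4).

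Conversely, (4) makes $\Theta$ and $\Theta^{-1}$ locally bounded, and locally $\|\Theta(t)-\Theta(s)\|\le \mathrm{const}\cdot d_\mu(s,t)$. Differentiate the matrix elements on a countable dense set of vectors. This gives a strongly measurable $\dot\Theta$ whose integral is $\Theta$, with $-2\mu\Theta\le\dot\Theta\le2\mu\Theta$. Following [6], put

$$
\Sigma=\tfrac i2\,\Theta^{-1}\dot\Theta,\qquad\text{so that}\qquad
\|\Theta^{1/2}\Sigma\,\Theta^{-1/2}\|=\tfrac12\|\Theta^{-1/2}\dot\Theta\,\Theta^{-1/2}\|\le\mu. \tag{5}
$$

Solve $i\dot\Omega=\Omega\Sigma$ by the Dyson series, with $\Omega=\Theta^{1/2}$ at one instant. Both $\Omega^\dagger\Omega$ and $\Theta$ solve the linear equation (3) with the same initial value, so they coincide. The norm in (5) is then $\|\Sigma\|_\Theta$. ∎

## 3 The first strategy: a prescribed energy

### 3.1 The exact criterion

We look for a quantity that is defined by $H$ alone and decides whether a model exists. The simplest candidate is the largest discounted gain of a sequence of quenches,

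$$
M(d)=\sup\; e^{-\sum_{j<n}d(t_j,t_{j+1})}\,\big\|V_{t_n}(\tau_n)\cdots V_{t_1}(\tau_1)\big\|. \tag{6}
$$

The supremum runs over all $n\ge1$, all instants $t_j$ and all real $\tau_j$.

In general, interference must also be allowed. Consider a finite list of *beams* $(\psi_k,t_k)$, each a vector labelled by an instant. The *intensity* of the list is $\sum_k\|\psi_k\|^2$. A *network* is a finite sequence of moves of three kinds:

* A *quench* replaces $(\psi,t)$ by $(V_t(\tau)\psi,t)$.
* A *transfer* replaces $(\psi,s)$ by $(e^{-d(s,t)}\psi,t)$.
* A *splitter* replaces beams $\psi_l$ with a common label by beams $\sum_l u_{kl}\psi_l$ with that label. Here $u$ is a rectangular scalar matrix with $\|u\|\le1$.

Let $\Gamma(d)^2$ be the supremum of the ratio of final to initial intensity, over all lists and networks. Single beams show that $1\le M(d)\le\Gamma(d)$.

**Theorem 1.** *We have $R(d)=\Gamma(d)$, and the infimum defining $R(d)$ is attained when it is finite. In particular, $H$ admits a model with*

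$$\|\Sigma\|_\Theta\le\mu\quad\text{and}\quad I\le\Theta\le C^2I$$

*if and only if $\Gamma(d_\mu)\le C$.*

No assumption is made on the spectrum of $H(t)$ or on its dependence on $t$.

*Proof.* For a $d$-regular family, no move increases $\sum_k\langle\psi_k|\Theta(t_k)|\psi_k\rangle$. This follows from (2), (4) and $\|u\|\le1$. Hence $\Gamma(d)\le R(d)$.

Now let $\Gamma=\Gamma(d)<\infty$. Let $\mathcal X$ be the real vector space of finitely supported functions of $t$ whose values are self-adjoint operators of finite rank. Traces in $\mathcal X$ include the sum over $t$, and $X_\pm$ denote positive and negative parts.

A list of beams defines the positive element

$$\rho(t)=\sum_{t_k=t}|\psi_k\rangle\langle\psi_k|,$$

whose trace is the intensity. Every positive element arises in this way. By the polar decomposition, two lists with the same $\rho$ are related by splitters.

Write $\rho\to\rho'$ if a network converts $\rho$ into $\rho'$. This relation is transitive, and it is preserved by sums and positive multiples. Therefore

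$$\mathcal C=\{\rho'-\rho:\ \rho\to\rho'\}$$

is a convex cone.

Take $X=\rho'-\rho\in\mathcal C$ with $\rho\to\rho'$. Then

$$X_-+\rho\;\to\;X_-+\rho'=X_++\rho .$$

The term $\rho$ is returned unchanged and can be reused, like the catalyst in [19]. Thus $nX_-+\rho\to nX_++\rho$ for every $n$. Comparing intensities and letting $n\to\infty$ gives

$$
\operatorname{tr}X_+\le\Gamma^2\operatorname{tr}X_-\qquad(X\in\mathcal C). \tag{7}
$$

The functional

$$q(Y)=\Gamma^2\operatorname{tr}Y_+-\operatorname{tr}Y_-=\max\{\operatorname{tr}ZY:\ I\le Z(t)\le\Gamma^2I\}$$

is sublinear, and (7) says that $q(-X)\ge0$ on $\mathcal C$. Put

$$p(Y)=\inf_{X\in\mathcal C}q(Y-X).$$

This is finite, because $q(Y-X)\ge q(-X)-q(-Y)\ge-q(-Y)$. It is sublinear, it satisfies $p\le q$, and it is non-positive on $\mathcal C$.

The Hahn–Banach theorem gives a linear functional $\ell\le p$. From $\ell\le q$ we obtain

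$$\operatorname{tr}\rho\le\ell(\rho)\le\Gamma^2\operatorname{tr}\rho\qquad(\rho\ge0).$$

The value of $\ell$ on a single beam $(\psi,t)$ is therefore a bounded Hermitian form $\langle\psi|\Theta(t)|\psi\rangle$, with $I\le\Theta(t)\le\Gamma^2I$.

Finally, $\ell\le0$ on $\mathcal C$. Applied to a transfer, this gives (4). Applied to a quench, it gives $V_t(\tau)^\dagger\Theta(t)V_t(\tau)\le\Theta(t)$. The same inequality for $-\tau$ yields (2). The last assertion of the theorem follows from Lemma 1. ∎

### 3.2 The metric of an $N$-level system

In finite dimensions the splitters can be dispensed with, and the metric can be written down. Let $B$ be the open unit ball of $\mathbb C^N$. Define the *reachable set*

$$
K_t=\bigcup e^{-\sum_{j<n} d(t_j,t_{j+1})}\,V_{t_n}(\tau_n)\cdots V_{t_1}(\tau_1)\,B ,
$$

where the union runs over all products with $t_n=t$.

**Theorem 2.** *Let $\dim\mathcal F=N$ and $M=M(d)<\infty$. Then*

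$$
\Theta(t)=M^{2N+2}\,Q_t^{-1},\qquad Q_t=c_N\int_{K_t}|x\rangle\langle x|\;d^{2N}x, \tag{8}
$$

*is an $(N+1)d$-regular family of metrics for $H(t)$, with $I\le\Theta(t)\le M^{2N+2}I$. Here $c_N$ is fixed by $c_N\int_B|x\rangle\langle x|\,d^{2N}x=I$.*

*Proof.* The set $K_t$ is open, and its definition gives

$$
B\subset K_t\subset MB,\qquad V_t(\tau)K_t=K_t,\qquad e^{-d(s,t)}K_s\subset K_t .
$$

The last two relations follow by appending the factor $V_t(\tau)$ or $V_t(0)$ to a product.

The integral in (8) increases with its domain. It is multiplied by $\lambda^{2N+2}$ when the domain is dilated by $\lambda$. Hence

$$
I\le Q_t\le M^{2N+2}I,\qquad e^{-(2N+2)d(s,t)}Q_s\le Q_t .
$$

Inversion gives the stated bounds and the regularity.

Since $V_t(\tau)$ preserves a set of finite positive volume, $|\det V_t(\tau)|=1$. A change of variables then gives $V_t(\tau)Q_tV_t(\tau)^\dagger=Q_t$. This is (2) for $Q_t^{-1}$. ∎

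On a compact time interval, the metric of any model is bounded above and below. Lemma 1 and Theorems 1 and 2 therefore have the following consequence.

**Corollary 1.** *On a compact interval, an $N$-level Hamiltonian admits a model if and only if $M(d_\mu)<\infty$ for some integrable $\mu$.*

*Let $\sigma$ be the infimum of $\operatorname{ess\,sup}_t\|\Sigma\|_\Theta$ over all models. Let $\gamma$ be the infimum of the constants $\mu$ with $M(d_\mu)<\infty$. Then*

$$
\gamma\le\sigma\le(N+1)\gamma. \tag{9}
$$

In any dimension, Theorem 1 gives $\sigma$ exactly: it is the infimum of the constants $\mu$ with $\Gamma(d_\mu)<\infty$.

### 3.3 A freely chosen clock

A path of Hamiltonians can be traversed according to different schedules. A *change of clock* replaces $H(t)$, $t\in[0,T]$, by $H(\phi(s))$. Here $\phi:[0,S]\to[0,T]$ is continuous, non-decreasing and onto, so pauses are allowed.

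The relevant quantity is now

$$
M_\uparrow=M(d_\uparrow)=\sup_{t_1\le\dots\le t_n,\ \tau_j\in\mathbb R}\big\|e^{-i\tau_nH(t_n)}\cdots e^{-i\tau_1H(t_1)}\big\| .
$$

Its finiteness is Kato's stability condition [14] with zero growth rate, taken with durations of either sign.

**Theorem 3.** *For a continuous $N\times N$ matrix function $H$ on $[0,T]$, the following are equivalent.*

1. *$M_\uparrow<\infty$.*
2. *There is a family of metrics for $H(t)$ which has bounded variation and uniformly bounded inverses.*
3. *After a change of clock, $H$ admits a model.*

*In that case the model can be chosen with a bounded Coriolis force and with*

$$
\int_0^S\|\Sigma\|_\Theta\,ds\le N(N+1)\ln M_\uparrow . \tag{10}
$$

*Proof.* (1)⇒(2). Since $(N+1)d_\uparrow=d_\uparrow$, the family (8) is non-increasing. It has bounded variation, because $\|\Theta(s)-\Theta(t)\|\le\operatorname{tr}[\Theta(s)-\Theta(t)]$ for $s\le t$.

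(2)⇒(1). Let $aI\le\Theta\le bI$. Then $\Theta(t)\le\exp(\|\Theta(t)-\Theta(s)\|/a)\,\Theta(s)$. Together with (2), this bounds every chronological product by $\sqrt{b/a}\,\exp(\operatorname{Var}\Theta/2a)$.

(3)⇒(1). The metric of the model is absolutely continuous on $[0,S]$, so the preceding argument applies to $H\circ\phi$. The chronological products of $H$ and of $H\circ\phi$ are the same.

(1)⇒(3). Take the non-increasing family (8). By continuity of $H$, its one-sided limits at $t$ are metrics for $H(t)$. So are all their convex combinations. Fill each jump of the graph of $\Theta$ by a straight segment, and parametrize the completed graph by

$$s=t+\operatorname{tr}[\Theta(0)-\Theta].$$

This parameter increases strictly along the graph and fills an interval $[0,S]$. Write the corresponding point as $(\phi(s),\widetilde\Theta(s))$. Both components are monotone and 1-Lipschitz, and $\widetilde\Theta(s)$ is a metric for $H(\phi(s))$.

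As $\widetilde\Theta\ge I$, formula (5) gives a model with $\|\Sigma\|_{\widetilde\Theta}\le\frac12$. As $d\widetilde\Theta/ds\le0$, the norm in (5) is also bounded by the trace:

$$\|\Sigma\|_{\widetilde\Theta}\le-\tfrac12\,\frac{d}{ds}\ln\det\widetilde\Theta .$$

Integrating and using $I\le\widetilde\Theta\le M_\uparrow^{2N+2}I$ gives (10). ∎

For $d=d_\uparrow$ the construction is causal: $Q_t$ depends only on the values of $H$ up to time $t$.

### 3.4 The role of the dimension

For non-increasing metrics we have proved

$$M_\uparrow\le R(d_\uparrow)\le M_\uparrow^{\,N+1}.$$

An exponent linear in $N$ is unavoidable.

**Proposition 1.** *For each $n\ge1$ there is a $C^\infty$ Hamiltonian with $N=2n+1$ levels such that*

$$M_\uparrow<2.3,\qquad R(d_\uparrow)\ge1.1^{\,n}>M_\uparrow^{\,n/9}.$$

*On $\ell^2$ there is a norm-$C^\infty$ Hamiltonian of rank at most two which has $M_\uparrow<2.3$ but admits no model in any clock.*

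*Proof.* Take an orthonormal basis $e_0,e_1,f_1,\dots,e_n,f_n$. Let $J^{(j)}_x,J^{(j)}_y$ be the spin-one matrices for which $e_j,e_{j-1},f_j$ are the states $m=1,0,-1$. Extend them by zero on the other basis vectors. Every rotation $g_j$ that they generate satisfies

$$|\langle e_j|g_j|e_{j-1}\rangle|\le1/\sqrt2,$$

since this matrix element has modulus $|\sin\vartheta|/\sqrt2$ in terms of the polar Euler angle.

Put $\lambda=1.1$ and $S_j=I+(\lambda-1)|e_j\rangle\langle e_j|$. Choose times $0=T_0<T_1<\dots<T_n$, set $H(T_j)=0$, and on $(T_{j-1},T_j)$ define

$$
H(t)=\epsilon_j\,e^{-1/[(t-T_{j-1})(T_j-t)]}\;S_j\Big(J^{(j)}_x\cos\frac1{T_j-t}+J^{(j)}_y\sin\frac1{T_j-t}\Big)S_j^{-1},
$$

with $\epsilon_j>0$. This function is $C^\infty$.

*Upper bound on $M_\uparrow$.* A chronological product acts on a unit vector $\psi_0$ by the steps $\psi_j=S_jg_jS_j^{-1}\psi_{j-1}$. Let $y_j=|\langle e_j|\psi_j\rangle|$ and $b_0=y_0$. For $j\ge1$, let $b_j$ be the norm of the component of $\psi_0$ in the span of $e_j$ and $f_j$. Then $\sum_jb_j^2=1$.

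That component is untouched before step $j$, and $\|S_j^{-1}\|\le1$. Therefore

$$
y_j\le\lambda\big(y_{j-1}/\sqrt2+b_j\big),
$$

$$
\|\psi_j\|^2=\|S_j^{-1}\psi_j\|^2+(1-\lambda^{-2})y_j^2\le\|\psi_{j-1}\|^2+(1-\lambda^{-2})y_j^2 .
$$

By Young's convolution inequality, the first estimate gives $\sum_jy_j^2\le\lambda^2(1-\lambda/\sqrt2)^{-2}$. The second then gives, independently of $n$,

$$
M_\uparrow^2\le1+\frac{\lambda^2-1}{(1-\lambda/\sqrt2)^2}<5.26<2.3^2 .
$$

*Lower bound on $R$.* Let $I\le\Theta(t)\le C^2I$ be a non-increasing family of metrics. Put $\Theta_0=\Theta(0)$, and let $\Theta_j$ be the strong limit of $\Theta(t)$ as $t\uparrow T_j$.

The spin direction rotates infinitely often before $T_j$. Hence $\Theta_j$ is a metric for both $S_jJ_x^{(j)}S_j^{-1}$ and $S_jJ_y^{(j)}S_j^{-1}$. Thus $S_j\Theta_jS_j$ commutes with both spin matrices. By Schur's lemma it is scalar on the $j$-th triplet, so

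$$
\lambda^2\langle e_j|\Theta_j|e_j\rangle=\langle e_{j-1}|\Theta_j|e_{j-1}\rangle\le\langle e_{j-1}|\Theta_{j-1}|e_{j-1}\rangle .
$$

Iteration yields $C\ge\lambda^n$. It remains to note that $1.1^9>2.3$.

*Infinite dimension.* Take $n=\infty$, $T_j\uparrow T<\infty$ and $H(T)=0$. Let $\epsilon_j$ decrease fast enough to make $H$ smooth at $T$. The estimates above give $M_\uparrow<2.3$ and $R(d_\uparrow)=\infty$.

A model in any clock would supply the family $\exp\big(-2\int_0^s\|\Sigma\|_\Theta\big)\,\Theta(s)$. It is non-increasing and bounded above and below. Choosing one preimage $s$ of each $t$ would then give $R(d_\uparrow)<\infty$, a contradiction. ∎

The splitters in Theorem 1 therefore cannot be omitted in general. The example is a chronological relative of the bounded group representations that cannot be made unitary [20].

## 4 The second strategy: a prescribed Coriolis force

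Taken alone, a Coriolis force $\Sigma_0$ with locally integrable norm always leads to models. As in [1], one integrates the equation for $\Omega$ and sets $H=\Theta^{-1}A$, with any bounded Hermitian $A(t)$.

Suppose that the energy is also prescribed. We ask how large a correction to $\Sigma_0$ is needed. Let $W$ solve $i\dot W=W\Sigma_0$ with $W(0)=I$, and put $\widetilde H=WHW^{-1}$.

**Corollary 2.** *On $[0,T]$, a model with energy $H$ and $\|\Sigma-\Sigma_0\|_\Theta\le\mu$ exists if and only if $\Gamma(d_\mu)$, evaluated for $\widetilde H$, is finite.*

*For $N$ levels, finiteness of $M(d_\mu)$ for $\widetilde H$ is necessary. It is also sufficient if $\mu$ is replaced by $(N+1)\mu$ in the bound on $\Sigma-\Sigma_0$.*

*Proof.* The substitution $\Omega=\widetilde\Omega W$ gives

$$
\Omega H\Omega^{-1}=\widetilde\Omega\widetilde H\widetilde\Omega^{-1},\qquad
\Omega(\Sigma-\Sigma_0)\Omega^{-1}=\widetilde\Omega\widetilde\Sigma\widetilde\Omega^{-1},
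$$

where $\widetilde\Sigma=i\widetilde\Omega^{-1}\dot{\widetilde\Omega}$. It is a bijection between the models for $H$ and those for $\widetilde H$. Apply Theorems 1 and 2 to the latter. ∎

For $\mu=0$ and finite $N$, the pair $(H,\Sigma_0)$ is thus consistent exactly when the matrices $e^{-i\tau\widetilde H(t)}$ generate a bounded group. This special case also follows from [17]. For analytic data it can be replaced by a finite algebraic test, which we derive next.

## 5 The third strategy: a prescribed generator

Let $H$ and $G$ be real-analytic $N\times N$ matrix functions on an open interval. Since $H=G+\Sigma$, this covers the prescription of any two of the three operators.

Let $U$ be an invertible solution of $i\dot U=GU$. When $H^\dagger\Theta=\Theta H$, equation (3) is equivalent to $i\dot\Theta=G^\dagger\Theta-\Theta G$. Its solutions are well known [8, 9, 10]:

$$\Theta=(U^{-1})^\dagger\,\Theta_*\,U^{-1},\qquad \Theta_*\ \text{constant}.$$

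Thus the pair $(H,G)$ belongs to a model exactly when some constant $\Theta_*$ is a metric for all the matrices $h(t)=U^{-1}HU$. Their derivatives are

$$
h^{(k)}=U^{-1}(D^kH)\,U,\qquad DX=\dot X+i[G,X].
$$

For $G=0$ this is the quasi-stationarity problem of [4]. The appendix of [5] expresses it as an infinite system of equations for the Taylor coefficients and discusses the generic case. We show that the system can always be truncated at order $N$. The idea of following a chain of stabilizers goes back to Singer [21].

**Theorem 4.** *There is a discrete set of exceptional instants such that, at every other instant $t_0$, the following holds. A metric $\Theta_0$ is the value at $t_0$ of the metric of a model with data $(H,G)$ if and only if*

$$
(D^kH)^\dagger\,\Theta_0=\Theta_0\,D^kH\quad\text{at }t=t_0,\qquad k=0,1,\dots,N. \tag{11}
$$

*For every $N\ge2$ there are data for which the equations with $k\le N-1$ have a positive solution at every instant, although no model exists.*

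*Proof.* Necessity follows by differentiating $h^\dagger\Theta_*=\Theta_*h$. For sufficiency, define for $0\le k\le N$

$$
\mathcal B_k(t)=\{b:\ [b,h^{(j)}(t)]=0,\ j\le k\},
$$

$$
\mathcal S_k(t)=\{Z:\ h^{(j)}(t)^\dagger Z=Zh^{(j)}(t),\ j\le k\}.
$$

Let $\mathcal B_{-1}$ be the full matrix algebra. Call an instant exceptional if one of these spaces has more than its minimal dimension there. By analyticity the exceptional set is discrete. Near any other instant $t_0$, the spaces form analytic vector bundles.

For a section $b(t)$ of $\mathcal B_k$, differentiation gives $[\dot b,h^{(j)}]=-[b,h^{(j+1)}]$ for $j\le k$. Hence, for $k<N$,

$$
\dot b\in\mathcal B_{k-1},\qquad\text{and}\qquad \dot b\in\mathcal B_k\iff b\in\mathcal B_{k+1}. \tag{12}
$$

The same equivalence holds for sections of $\mathcal S_k$.

Assume (11), and put $\Theta_*=U(t_0)^\dagger\Theta_0U(t_0)$. The matrices $h(t_0),\dots,h^{(N)}(t_0)$ are self-adjoint with respect to $\Theta_*$. Hence $\mathcal S_k(t_0)=\Theta_*\mathcal B_k(t_0)$. Moreover, $\mathbb C^N$ is a direct sum of subspaces irreducible under $h(t_0),\dots,h^{(k)}(t_0)$. We call them irreducible *at level $k$* and denote their number by $r_k$. Level $-1$ refers to the empty family. Then

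$$N=r_{-1}=r_0\ge r_1\ge\dots\ge r_N\ge1 .$$

*Claim.* If $0\le k<N$, $r_{k+1}=r_k$ and $r_{k-1}\le r_k+1$, then $\mathcal B_{k+1}(t_0)=\mathcal B_k(t_0)$.

To prove the claim, decompose $\mathbb C^N=\bigoplus_aF_a$ into irreducible subspaces at level $k+1$, with projectors $p_a$. Since $r_{k+1}=r_k$, these subspaces are also irreducible at level $k$. Extend $\sum_aa\,p_a$ to a section of $\mathcal B_{k+1}$. Its Riesz projectors extend the $p_a$ to idempotent sections of $\mathcal B_{k+1}$. By (12), $\dot p_a\in\mathcal B_k$.

The space $\mathcal B_k(t_0)$ is spanned by nonzero elements of the form $b=p_abp_c$. If $a=c$, Schur's lemma makes $b$ a multiple of $p_a$, so $b\in\mathcal B_{k+1}(t_0)$.

If $a\ne c$, then $b$ is an isomorphism from $F_c$ to $F_a$ at level $k$, and hence at level $k-1$. If one of these two spaces were reducible at level $k-1$, both would be. That would give $r_{k-1}\ge r_k+2$. So both are irreducible there, and Schur's lemma yields

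$$p_a\,\mathcal B_{k-1}(t_0)\,p_c=\mathbb C\,b .$$

Extend $b$ to a section of $\mathcal B_k$ satisfying $b=p_abp_c$. At $t_0$,

$$\dot b=\dot p_a\,b+p_a\,\dot b\,p_c+b\,\dot p_c .$$

The outer terms lie in $\mathcal B_k$. The middle term is a multiple of $b$, because $\dot b\in\mathcal B_{k-1}$. Thus $\dot b\in\mathcal B_k$, and (12) gives $b\in\mathcal B_{k+1}(t_0)$. The claim follows.

Suppose now that all $N$ inclusions $\mathcal B_0\supset\dots\supset\mathcal B_N$ were strict at $t_0$. Consider the $N$ drops $r_k-r_{k+1}$, $0\le k<N$. By the claim, the first is positive, and each zero drop is immediately preceded by a drop of at least two. Their sum is therefore at least $N$. This contradicts $r_0-r_N\le N-1$.

Hence $\mathcal S_{k+1}(t_0)=\mathcal S_k(t_0)$ for some $k<N$. The dimensions are locally constant, so this equality holds near $t_0$. By the analogue of (12), the sections of $\mathcal S_k$ are then closed under differentiation. The subspace $\mathcal S_k(t)$ is therefore constant near $t_0$. It contains $\Theta_*$, so $h(t)^\dagger\Theta_*=\Theta_*h(t)$ near $t_0$. By analyticity this holds on the whole interval.

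*Sharpness.* Take a chain with loss at its last site, and let the energy be the projector on its first site:

$$
H=P=|1\rangle\langle1|,\qquad G=-iX,\qquad X=J+|N\rangle\langle N|,
$$

$$
J=\sum_{m<N}\big(|m+1\rangle\langle m|-|m\rangle\langle m+1|\big).
$$

At every instant,

$$D^kH=\operatorname{ad}_X^kP=\sum_j(-1)^{k-j}\binom kj X^jPX^{k-j}.$$

For $j\le N-1$ we have $X^j|1\rangle=J^j|1\rangle$ and $\langle1|X^j=\langle1|J^j$. Since $J$ is anti-Hermitian, $D^kH=\operatorname{ad}_J^kP$ is Hermitian for $k\le N-1$. So $\Theta_0=I$ solves these equations.

It is the only solution up to a factor. Indeed, $(D^kH)|1\rangle$ equals $|k+1\rangle$ plus a combination of earlier basis vectors. A matrix commuting with $P$ has $|1\rangle$ as an eigenvector. If it commutes with all $D^kH$, $k\le N-1$, it is therefore scalar.

At order $N$, however,

$$D^NH=\operatorname{ad}_J^NP+|N\rangle\langle1|-|1\rangle\langle N| ,$$

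which is not Hermitian. Thus (11) has no positive solution, and no model exists. ∎

With $G=0$, Theorem 4 shows that $H,\dot H,\dots,H^{(N)}$ at one non-exceptional instant determine all constant metrics of an analytic Hamiltonian. The example $H(t)=e^{tX}Pe^{-tX}$ shows that the last derivative is needed.

## 6 Summary

The three recipes of [1] now have exact existence criteria.

| Input | Setting | A model exists if and only if |
|---|---|---|
| $H$ | any dimension, compact interval | $\Gamma(d_\mu)<\infty$ for some integrable $\mu$ |
| $H$ | $N$ levels, compact interval | $M(d_\mu)<\infty$ for some integrable $\mu$ |
| $H$ | $N$ levels, continuous, free clock | chronological products are bounded |
| $\Sigma$ and $H$ | any dimension, compact interval | $\Gamma(d_0)<\infty$ for $WHW^{-1}$ |
| $G$ and $H$ | $N$ levels, analytic | (11) has a positive solution at a non-exceptional instant |

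Theorem 1 gives the optimal bounds on the metric and on the Coriolis force. The exponent in Theorem 2 has the optimal order in $N$, and the number of derivatives in Theorem 4 is optimal.

We have not determined the best dependence on $N$ in (9) and (10). Unbounded metrics and unbounded Coriolis operators lie outside our framework. For unbounded $H(t)$, solvability of the Schrödinger equation remains the usual question of the Hermitian theory for $\Omega H\Omega^{-1}$.

## Appendix A: Two-level illustrations

Let $f$ be real and $a$ bounded, and consider

$$
H(t)=f(t)\begin{pmatrix}1&-a(t)\\0&0\end{pmatrix},\qquad
V_t(\tau)=\begin{pmatrix}z&(1-z)\,a(t)\\0&1\end{pmatrix},\qquad z=e^{-i\tau f(t)} .
$$

At each instant, the map $\Omega_a=\begin{pmatrix}1&-a\\0&1\end{pmatrix}$ makes $H$ diagonal and Hermitian.

On vectors $(x,1)^T$, a quench with $f(t)\neq0$ rotates the complex $x$-plane about the point $a(t)$. When the centre moves from $a(t_j)$ to $a(t_{j+1})$, the distance of $x$ from the current centre grows by at most $|a(t_{j+1})-a(t_j)|$. Suitable rotation angles give equality at every step. The upper right entry of a product is the image of $x=0$, and its diagonal entries have modulus one. Consequently,

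$$
\operatorname{Var}a\le M_\uparrow\le\operatorname{Var}a+1+2\sup|a| ,
$$

where the variation is taken over the set $\{f\ne0\}$.

First take $f=e^{-1/t}$ and $a=t\sin(1/t)$ on $[0,1]$, both vanishing at $t=0$. The Hamiltonian is $C^\infty$ and diagonalizable, it has real spectrum, and it has the continuous metric $\Omega_a^\dagger\Omega_a$. Yet $\operatorname{Var}a=\infty$. By Theorem 3 it admits no model on $[0,1]$ in any clock. No choice of the free parameters in the spectral formula of [1] can produce an integrable Coriolis force.

Next take $f=e^{-1/t^2}$ and $a=\operatorname{sign}t$ on $[-1,1]$. Now $M_\uparrow<\infty$, so a model exists after a change of clock. None exists in the original clock. A continuous metric would, at $t=0$, be invariant under the rotations about both $1$ and $-1$. These generate translations, which form an unbounded group. The pauses allowed in Theorem 3 are therefore needed: here the metric changes during a pause at the level crossing.
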